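\documentclass[12pt,a4paper,fleqn]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\one}{{\mathbf 1}}

\newenvironment{proof}{\par\noindent{\it Proof}:}{\hfill$\square$\par\medskip}

\begin{document}

\title{Channel capacity in finite terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the capacity of the general discrete memoryless channel
with at least two inputs and three outputs has no closed form, and we
determine how many variables the special functions in a formula for it
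must have. We also characterize the algebraic families of channels with
two inputs whose capacity is elementary.
\end{abstract}

\section{Introduction}

A discrete memoryless channel with $m$ inputs and $n$ outputs is an
$m\times n$ stochastic matrix $W$. By Shannon's theorem \cite{Sha} its
capacity is
$$
C(W)=\max_p\sum_{x,y}p_xW_{xy}\log\frac{W_{xy}}{(pW)_y},
$$
where $p$ runs over probability vectors. Muroga \cite{Mur} removed the
maximum when $W$ is square and invertible and the optimal $p$ uses every
input. In that case
\begin{equation}\label{muroga}
C(W)=\log\sum_y\exp\bigl((W^{-1}h)_y\bigr),\qquad
h_x=\sum_yW_{xy}\log W_{xy}.
\end{equation}
Further explicit cases can be found in Hayashi \cite{Hay}. In general
the capacity is computed by iteration \cite{Ari}, \cite{Bla}.

It is often said that no closed form exists. Liang \cite{Lia} stated the
question, for both the capacity and the optimal input, as an open
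problem. He showed that for $m\geq2$ and $n\geq3$ the optimal input has
in general no algebraic solution, and he gave an infinite series for
$m=2$, $n=3$. This leaves room for formulas with exponentials and
logarithms, like (\ref{muroga}), or with special functions. Several
negative results of other kinds are known. No algorithm selects an
optimal input for every channel \cite{BSP}, level sets of entropy are in
general not semialgebraic \cite{BW}, and for one-bit MIMO channels exact
expressions are obstructed by a failure of analyticity \cite{Mimo}.
These results do not exclude a formula on a region where the capacity
and the optimal input are analytic.

We solve the problem in the negative. For $m\geq2$ and $n\geq3$ there is
a nonempty open set of channels on no open part of which the capacity,
or the optimal input, has a closed form (Theorem \ref{main}). A closed
form may here contain algebraic functions, indefinite integrals,
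solutions of linear differential systems, and arbitrary smooth functions
of one variable. More precisely, suppose that the optimal input uses $s$
letters, where $2\leq s<n$. Then functions of
\begin{equation}\label{kappa}
\kappa(s,n)=
\begin{cases}
2n-4&\text{if $s=2$ or $s=n-1$,}\\
s(n-s+1)-1&\text{if $2<s<n-1$}
\end{cases}
\end{equation}
variables are necessary and sufficient (Theorems \ref{lower} and
\ref{upper}). For $n\times n$ channels with $n\geq5$ this number reaches
$\lfloor(n+1)^2/4\rfloor-1$. For channels with two inputs we also treat
arbitrary algebraic families, including those with one parameter
(Theorem \ref{family}).

The proofs follow a formula one operation at a time. An inequality of Ax
and Rosenlicht shows that the optimal output distribution has to appear
all at once, in a single operation. A descent lemma for logarithmic
derivatives (Lemma \ref{descent}) then bounds from below the number of
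variables in that operation.

\section{Setup and preliminaries}

Products, quotients and logarithms of vectors are taken coordinatewise.
We write $a\cdot b=\sum a_ib_i$, $z^c=\prod z_i^{c_i}$,
$\one=(1,\dots,1)$ and $H=\one^\perp$. The rows of $W$ are denoted by
$W_x$, and $D(v\|q)=v\cdot\log(v/q)$. By \cite{Gal}, Theorem 4.5.1, an
input $p$ with output $q=pW$ is optimal if and only if there is a number
$C$ such that $D(W_x\|q)\leq C$ for all $x$, with equality when $p_x>0$.
This number is the capacity.

For $2\leq s\leq\min(m,n)$ let $\WW_s$ be the set of channels with
positive entries such that $W_1,\dots,W_s$ are linearly independent,
there is an optimal input with support $\{1,\dots,s\}$, and
$D(W_x\|q)<C$ for $x>s$. The optimal $p$ and $q$ are then unique. Let
$L$ be the span of $W_1,\dots,W_s$, let $L_0=L\cap H$, and let $h$ be
the linear form on $L$ with $h(W_x)=W_x\cdot\log W_x$ for $x\leq s$. The
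conditions for optimality give
\begin{equation}\label{kkt}
q\in W_1+L_0,\qquad
\lambda\cdot\log q=h(\lambda)\quad\text{for }\lambda\in L_0,
\end{equation}
\begin{equation}\label{value}
C=h(W_1)-W_1\cdot\log q.
\end{equation}
Thus $q$ is the intersection of a linear family and an exponential
family of distributions (compare \cite{Hay}).

\begin{lemma}\label{regular}
The set $\WW_s$ is nonempty and open in the space of channels, and $p$,
$q$, $C$ are analytic on it. The map $W\mapsto(L_0,q)$ is a submersion
from $\WW_s$ to the manifold of pairs consisting of an
$(s-1)$-dimensional subspace of $H$ and a positive probability vector.
\end{lemma}
\begin{proof}
Take a positive probability vector $q$ and vectors
$\lambda_1,\dots,\lambda_s\in H$ which have sum zero and span a space of
dimension $s-1$. For small $\varepsilon>0$ there are small $\tau_x>0$
with $D(q+\tau_x\lambda_x\|q)=\varepsilon$. Put $W_x=q+\tau_x\lambda_x$
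for $x\leq s$ and $W_x=q$ for $x>s$. This channel is in $\WW_s$, with
$p_x$ proportional to $1/\tau_x$.

If $p$ moves along a line in the simplex on $\{1,\dots,s\}$, then $pW$
moves in a nonzero direction $\lambda\in L_0$, and the second derivative
of the maximized function is $-\sum\lambda_y^2/q_y<0$. Openness and
analyticity follow from the implicit function theorem.

Finally fix $W\in\WW_s$ and let $(L_0',q')$ be close to $(L_0,q)$. For
$x\leq s$ let $\lambda_x'$ be the orthogonal projection of $W_x-q$ on
$L_0'$. Since $(W_x-q)\cdot\log(W_x/q)>0$, the equation
$D(q'+\tau_x\lambda_x'\|q')=C(W)$ has an analytic solution $\tau_x$
close to $1$. Replace the first $s$ rows of $W$ by
$q'+\tau_x\lambda_x'$. By continuity $q'$ is a convex combination of
these rows with positive coefficients, so the new channel has the data
$(L_0',q')$. We have constructed a local section through $W$.
\end{proof}

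We now say what a formula is. Fix a point in a space of parameters and
coordinates $t_1,\dots,t_N$ centered there. For the general channel the
parameters are the entries $W_{xy}$ with $y<n$. Smooth functions are
replaced by their Taylor series, which lie in the fraction field $\MM$
of $\CC[[t_1,\dots,t_N]]$. The derivations
$\partial_j=\partial/\partial t_j$ of $\MM$ have $\CC$ as their field of
common constants. A differential field will mean a subfield
$K\supset\CC$ of $\MM$ stable under all $\partial_j$. We denote by
$\bar K$ its algebraic closure in $\MM$, and by $\td_K(z)$ the
transcendence degree of $K(z)$ over $K$. Let $F=\overline{\CC(t)}$ be
the field of algebraic functions. A logarithm of $z\in\MM^*$ is any
$\ell\in\MM$ with $\partial_j\ell=\partial_jz/z$ for all $j$.

For $u=(u_1,\dots,u_k)\in K^k$ put
$$
\XX_K(u)=\Bigl\{X=\sum a_j\partial_j:\ a_j\in K,\
Xu_1=\dots=Xu_k=0\Bigr\}.
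$$
This space has dimension at least $N-k$ over $K$. We call $K\subset K'$
a {\it $k$-step} if $K'$ is generated as a differential field by $K$ and
a finite-dimensional $K$-subspace $V\subset\MM$ such that, for some
$u\in K^k$,
$$
XV\subset V\quad\text{for all }X\in\XX_K(u).
$$
We say that $f\in\MM$ has a {\it $k$-formula} if $f$ belongs to the last
field of a finite tower of $k$-steps starting at $F$. Every $k$-step is
a $(k+1)$-step. The definition allows us to adjoin the following
elements.
\begin{enumerate}
\item An element $\theta$ algebraic over $K$. Here $k=0$ and
$V=K(\theta)$.
\item An exponential or a logarithm $\theta$ of an element of $K$, or
any $\theta$ with all $\partial_j\theta\in K$. Here $k=0$ and
$V=K+K\theta$.
\item The entries of a vector $\theta$ with
$\partial_j\theta=A_j\theta$ for all $j$, where $A_j$ are matrices over
$K$. Again $k=0$. This covers multiple polylogarithms and hypergeometric
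functions with constant parameters.
\item An element $\theta=g(u_1,\dots,u_k)$, where $g$ is an arbitrary
smooth function. Here $V=K\theta$.
\item An element $g(u_1,\dots,u_k,v)$ with $v\in K$, where $g$ satisfies
a monic linear differential equation in its last variable whose
coefficients, evaluated at $(u,v)$, lie in $K$. Here $V$ is spanned by
the derivatives of $g$ in that variable. For instance, Bessel functions
and incomplete gamma functions of variable order need only $k=1$.
\end{enumerate}
Functions obtained from algebraic operations, exponentials and
logarithms alone are called elementary. An expression built from the
operations above and valid on an open set gives a $k$-formula at every
point near which all its subexpressions are smooth.

We use two results of Rosenlicht, which go back to the work of Ax
\cite{Ax}.
\begin{itemize}
\item[(R1)] (\cite{Ros76}, Theorem 1.) Let $K$ be a differential field,
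$a_{il}\in\CC$, $z_l\in\MM^*$ and $v_1,\dots,v_r\in\MM$. Suppose that
$\sum_la_{il}\partial_jz_l/z_l-\partial_jv_i\in K$ for all $i,j$, and
that $\td_K(z,v)<r$. Then the $r$ forms $\sum_la_{il}\,dz_l/z_l-dv_i$ in
$\Omega_{\MM/K}$ are linearly dependent over $\CC$.
\item[(R2)] (\cite{Ros76}, Proposition 4.) Let $K\subset M$ be fields of
characteristic zero and let $\gamma_i\in K$ be linearly independent over
$\QQ$. If $\sum\gamma_i\,dz_i/z_i=dv$ in $\Omega_{M/K}$, then $v$ and
all $z_i$ are algebraic over $K$.
\end{itemize}
The next two lemmas are standard consequences.

\begin{lemma}\label{ax}
Let $K$ be a differential field, $z\in(\MM^*)^\nu$, $\ell\in\MM^\nu$,
and suppose that $\partial_jz/z-\partial_j\ell\in K^\nu$ for all $j$.
Put
$$
\Gamma=\{c\in\ZZ^\nu:z^c\in\bar K\},\qquad
R=\{a\in\CC\Gamma:a\cdot\ell\in\bar K\},
$$
where $\CC\Gamma$ is the complex span of $\Gamma$. Then
$\td_K(z,\ell)\geq\nu-\dim R$.
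\end{lemma}
\begin{proof}
Otherwise (R1), applied to a basis of a complement of $R$ in $\CC^\nu$,
gives $a\notin R$ with $a\cdot(dz/z)=d(a\cdot\ell)$. Write
$a=\sum\gamma_ic_i$ with $c_i\in\ZZ^\nu$ and $\gamma_i\in\CC$ linearly
independent over $\QQ$. By (R2) all $c_i$ lie in $\Gamma$ and
$a\cdot\ell\in\bar K$. So $a\in R$, a contradiction.
\end{proof}

\begin{lemma}\label{logs}
Let $f_1,\dots,f_e\in F^*$ have logarithms in $\MM$, and put
$B=F(\log f_1,\dots,\log f_e)$.
\begin{itemize}
\item[(a)] If the $f_i$ are multiplicatively independent modulo $\CC^*$,
then their logarithms are algebraically independent over $F$. In
general, if $a_i\in F$ and $\sum a_i\log f_i\in F$, then
$\sum a_i\otimes f_i=0$ in $F\otimes_\ZZ(F^*/\CC^*)$.
\item[(b)] If $z_1,\dots,z_\nu\in\bar B^*$ have logarithms which are
algebraically dependent over $B$, then $z^c\in F$ for some nonzero
$c\in\ZZ^\nu$.
\end{itemize}
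\end{lemma}
\begin{proof}
(a) If the logarithms are algebraically dependent, Lemma \ref{ax} gives
$\sum a_i\log f_i=g\in F$ with constants $a_i$, not all zero. The
$\partial_j$ span the derivations of $F$ over $\CC$, so
$\sum a_i\,df_i/f_i=dg$ in $\Omega_{F/\CC}$. Decompose $a$ as in the
preceding proof. By (R2) a nontrivial power product of the $f_i$ is
constant. The second assertion follows by expressing all the logarithms
through those of a maximal independent subset.

(b) We may assume that the $f_i$ are independent modulo $\CC^*$. Apply
Lemma \ref{ax} over $F$ to $(f,z)$ and its vector of logarithms. The
transcendence degree is less than $e+\nu$, so $R\ne0$. By (a) a nonzero
vector of $R$ has a nonzero entry among the last $\nu$. Hence so does
some vector of $\Gamma$.
\end{proof}

\section{Main results}

In the first two theorems $2\leq s\leq\min(m,n-1)$, and $\kappa(s,n)$ is
given by (\ref{kappa}).

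\begin{theorem}\label{lower}
If at some point of $\WW_s$ one of the functions $C$, $p_1,\dots,p_s$,
$q_1,\dots,q_n$ has a $k$-formula, then $k\geq\kappa(s,n)$.
\end{theorem}

\begin{theorem}\label{upper}
Near every point of a dense open subset of $\WW_s$, the functions $C$,
$p$, $q$ are compositions of elementary functions and analytic functions
of $\kappa(s,n)$ variables.
\end{theorem}

By an algebraic family of channels with two inputs we mean a stochastic
matrix with rows $P,Q\in F^n$, real analytic near $t=0$, such that
$P(0)\ne Q(0)$ and each entry is either identically zero or positive at
$t=0$. Deleting a zero column, or replacing two columns proportional
over $F$ by their sum, changes neither the capacity nor the optimal
input. The family is {\it reduced} if neither operation is possible.

\begin{theorem}\label{family}
For a reduced algebraic family with optimal input $(p,1-p)$ the
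following are equivalent.
\begin{itemize}
\item[(a)] At least one of $C$ and $p$ has a $0$-formula.
\item[(b)] Both $C$ and $p$ are elementary.
\item[(c)] Either $p\in F$, or $P-Q=\varphi c$ with $\varphi\in F$ and
$c\in\ZZ^n$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main}
If $m=1$ or $n\leq2$, the capacity of $m\times n$ channels is piecewise
elementary. In all other cases there is a nonempty open set of channels
at no point of which the capacity or the optimal input has a
$1$-formula.
\end{theorem}
\begin{proof}
If all rows are equal, then $C=0$. This covers $m=1$ and $n=1$. If $n=2$
and the rows are not all equal, they lie on the segment between two of
them. By convexity of $D(\cdot\|q)$ the other rows can be dropped. For
two distinct rows the optimal input uses both, and (\ref{muroga})
applies.

If $m\geq2$ and $n\geq3$, take the set $\WW_2$. It is nonempty and open
by Lemma \ref{regular}. Since $\kappa(2,n)=2n-4\geq2$, the claim follows
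from Theorem \ref{lower}.
\end{proof}

\section{Extension by solutions of linear equations}

We first consider an extension by constants of a single derivation. The
fields in this lemma need not lie in $\MM$.

\begin{lemma}\label{constants}
Let $\CC\subset K\subset M$ be fields and let $X$ be a derivation of $M$
with $X\CC=0$ and $XK\subset K$. Suppose that $M$ is algebraic over the
field generated by $K$ and $\ker X$. Let
$\gamma_1,\dots,\gamma_r\in\CC$ be linearly independent over $\QQ$, and
let $z_i\in M^*$, $v\in M$ satisfy
$$
\sum\gamma_i\frac{Xz_i}{z_i}=Xv.
$$
Then each $Xz_i/z_i$ is algebraic over $K$.
\end{lemma}
\begin{proof}
We may assume that $K$ and $M$ are algebraically closed. Choose a
transcendence basis $T\subset\ker X$ of $M$ over $K$. An element of
$M\setminus K$ is transcendental over $K(T\setminus\{w\})$ for some
$w\in T$. Replacing $K$ by the algebraic closure of this field, we
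reduce to the case $T=\{w\}$.

Let $\delta$ be the derivation $d/dw$ of $M$ over $K$. It commutes with
$X$, because the commutator vanishes on $K(w)$. Hence
\begin{equation}\label{form}
c=\sum\gamma_i\frac{\delta z_i}{z_i}-\delta v
\end{equation}
satisfies $Xc=0$. The field $K_0=K\cap\ker X$ is algebraically closed,
and $K(w)\cap\ker X=K_0(w)$. Indeed, if $f,g\in K[w]$ are coprime, $g$
is monic and $X(f/g)=0$, then $g$ divides $Xg$. As $Xg$ has smaller
degree, $Xg=Xf=0$. Applying $X$ to the minimal polynomial of $c$ over
$K(w)$, we now see that $c$ is algebraic over $K_0(w)$.

Put $E=K(w,c)$. An automorphism $\sigma$ of $M$ over $E$ commutes with
$\delta$ and fixes $c$. Subtracting (\ref{form}) from its image under
$\sigma$ and using (R2), we get $\sigma z_i/z_i\in K$. So
$\sigma\mapsto\sigma z_i/z_i$ is a character. It has finite image, so
there is $e\geq1$ with $z_i^e\in E$ for all $i$. Replace $z_i$ by
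$z_i^e$ and $\gamma_i$ by $\gamma_i/e$. Then $\delta v\in E$, and
(\ref{form}) remains true when $v$ is replaced by the average of its
conjugates over $E$. Thus (\ref{form}) holds with $z_i,v\in E$.

We show that $Xz_i/z_i\in E$ has no poles. Take a place of $E$ over
$w=a$, where $a\in K\cup\{\infty\}$, and put $\tau=w-a$, or $\tau=1/w$
if $a=\infty$. Then $X\tau\in K$. On Puiseux expansions at this place
$X$ acts by
$$
X\sum b_\alpha\tau^\alpha=\sum(Xb_\alpha)\tau^\alpha
+(X\tau)\sum\alpha b_\alpha\tau^{\alpha-1},
$$
since this formula defines a derivation which agrees with $X$ on $K(w)$.
If $X\tau=0$, then $X$ does not lower orders, and $Xz_i/z_i$ has no
pole.

If $X\tau\ne0$, then $a\in K\setminus K_0$. The leading coefficient and
the discriminant of an irreducible equation for $c$ over $K_0[w]$ have
all their zeros in $K_0$. So the place is unramified and
$c\in K[[\tau]]$. The coefficient of $\tau^{-1}$ in (\ref{form}) gives
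$\sum\gamma_i\ord z_i=0$, hence $\ord z_i=0$ for every $i$. Since $X$
preserves $K[[\tau]]$, again $Xz_i/z_i$ has no pole.

An element of $E$ without poles lies in $K$.
\end{proof}

\begin{lemma}\label{descent}
Let $K\subset K'$ be a $k$-step given by $u$ and $V$. Let
$\gamma_1,\dots,\gamma_r\in\CC$ be linearly independent over $\QQ$, and
let $z_i\ne0$ and $v$ be elements of $\overline{K'}$ such that
$$
\sum\gamma_i\frac{\partial_jz_i}{z_i}=\partial_jv\quad\text{for all }j.
$$
Then $Xz_i/z_i\in\bar K$ for all $i$ and all $X\in\XX_K(u)$.
\end{lemma}
\begin{proof}
Fix $X\in\XX_K(u)$. Put $V_0=V$ and let $V_{l+1}$ be the $K$-span of
$V_l$ and all $\partial_jV_l$. These spaces have finite dimension. They
are stable under $X$, because $[X,\partial_j]$ is a $K$-linear
combination of $\partial_1,\dots,\partial_N$. Their union generates the
field $K'$ over $K$, so $v$ and the $z_i$ are algebraic over $K(V_l)$
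for some $l$.

Write a basis of $V_l$ as a column $\theta$. Then $X\theta=A\theta$ for
a matrix $A$ over $K$. Let $Y$ be a square matrix of indeterminates over
$\MM$, and extend $X$ to $\MM(Y)$ by $XY=AY$. Since $X(Y^{-1}\theta)=0$,
the field $K(Y,\theta)$ is generated over $K(Y)$ by elements of
$\ker X$. By Lemma \ref{constants} each $Xz_i/z_i$ is algebraic over
$K(Y)$. It also lies in $\MM$, over which the entries of $Y$ are
algebraically independent. So it is algebraic over $K$.
\end{proof}

\section{General channels}

In this section $2\leq s<n$ and we work at a point of $\WW_s$. Put
$$
\ell=\log q,\qquad z=q/q_1,\qquad
B=F(\log W_{xy}:x\leq s,\ y\leq n).
$$
We regard $L$ and $L_0$ as subspaces of $\MM^n$ defined over $\CC(t)$.
The form $h$ is defined over $B$. Note that $q=z/(\one\cdot z)$.

If a subspace of $\MM^n$ is stable under a derivation $X$, then $X$
kills its reduced echelon basis. Indeed, the derivative of a basis
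vector lies in the subspace and vanishes in all pivot positions.

\begin{lemma}\label{hull}
Let $K$ be a differential field, and let $X$ be a $K$-linear combination
of the $\partial_j$ with $Xz/z\in\bar K^n$. Let $L_1$ be the smallest
subspace of $\MM^n$ which is defined over $\bar K$ and contains $z$.
Then $z^{-1}L_1$ is stable under $X$.
\end{lemma}
\begin{proof}
Put $\beta=Xz/z$ and $A=\{a\in\bar K^n:a\cdot z=0\}$. For $a\in A$ we
have $X(az)=(Xa+\beta a)z$, and summing the coordinates shows that
$Xa+\beta a\in A$. So the $\MM$-span of $Az$ is stable under $X$. The
same is then true of its orthogonal complement, which is $z^{-1}L_1$.
\end{proof}

\begin{lemma}\label{dichotomy}
For every differential field $K\supset B$ exactly one of the following
holds.
\begin{itemize}
\item[(i)] $\td_K(q)=s-1$ and $\td_K(\ell)=n-s+1$.
\item[(ii)] All $q_y$ and all $\ell_y-\ell_1$ lie in $\bar K$.
\end{itemize}
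The field $K=B$ satisfies (i).
\end{lemma}
\begin{proof}
The two cases exclude each other since $s\geq2$. By (\ref{kkt}),
$$
\td_K(q)\leq s-1,\qquad\td_K(\ell)\leq n-s+1.
$$
Apply Lemma \ref{ax} to $(q,\ell)$ and put $d=\dim R$. If $d=0$, both
inequalities must be equalities, which is (i).

Suppose that $d>0$. Then $q^c\in\bar K$ for some nonzero $c\in\ZZ^n$. On
the affine space $W_1+L_0$ the coordinates are nonconstant and pairwise
nonproportional affine functions. By unique factorization their power
product with exponents $c$ is nonconstant there. Hence
$\td_K(q)\leq s-2$. The linear equations for $\ell$ which come from
$L_0$ and from $R$ give $\td_K(\ell)\leq n-\dim(L_0+\MM R)$. So
$$
n-d\leq s-2+n-\dim(L_0+\MM R).
$$
Since $\dim L_0=s-1$, this means that $L_0\cap\MM R\ne0$.

The space $L_0$ is spanned by the vectors $W_x-W_1$, $2\leq x\leq s$,
which are independent generic points of $H$ over $\CC$. It is therefore
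in general position with respect to every subspace of $H$ defined over
$\CC$. As its intersection with $\MM R\cap H$ is nonzero, we get
$L_0+(\MM R\cap H)=H$. It follows that all $\ell_y-\ell_1$ lie in
$\bar K$.

Now Lemma \ref{hull} applies to every $\partial_j$, so $z^{-1}L_1$ has a
basis in $\CC^n$. Since $L_1\subset L$, each vector $b$ of this basis
satisfies $bq\in L$ identically in $W$. By Lemma \ref{regular} we can
keep $q$ fixed and let $L$ run over an open set of real $s$-dimensional
spaces containing $q$. As $s<n$, their complexifications intersect in
$\CC q$. So $b\in\CC\one$ and $\dim L_1=1$. Since $z_1=1$, we get
$z\in\bar K^n$, which proves (ii).

Finally suppose that $B$ satisfies (ii). Lemma \ref{logs}(b), applied to
each $z_y$ separately, gives $z_y\in F$. By (\ref{kkt}) with
$\lambda=W_1-W_2$ and by Lemma \ref{logs}(a),
$$
\sum_y(W_{1y}-W_{2y})\otimes z_y=
\sum_yW_{1y}\otimes W_{1y}-\sum_yW_{2y}\otimes W_{2y}.
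$$
The entries of $W$ are pairwise nonproportional polynomials of degree
one in $t$. So there is a homomorphism $F^*/\CC^*\to\QQ$ which sends
$W_{11}$ to $1$ and the other entries to $0$. Applying it to the second
factor gives $W_{11}=\sum_yr_y(W_{1y}-W_{2y})$ with $r_y\in\QQ$. This
polynomial identity fails for $W_1=W_2$.
\end{proof}

\begin{lemma}\label{rank}
The map $\Theta:W\mapsto(L_0,q^{-1}L)$ into a product of two
Grassmannians has rank $\kappa(s,n)$ on a dense open subset of $\WW_s$.
\end{lemma}
\begin{proof}
We have $q^{-1}L=U+\RR\one$, where $U=q^{-1}L_0$. By Lemma \ref{regular}
it suffices to find the generic rank of $\Theta$ as a rational function
of the pair $(L_0,q)$. These pairs form a manifold of dimension
$$
(s-1)(n-s)+n-1=s(n-s+1)-1.
$$
A tangent vector in the kernel fixes $L_0$ and moves $q$ in a direction
$\beta q$ with $\beta\cdot q=0$. Such a vector is in the kernel exactly
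when $\beta$ belongs to
$$
S=\{\beta\in\RR^n:\beta U\subset U+\RR\one\}.
$$
Since $\one\in S$ and $\one\cdot q=1$, the kernel has dimension
$\dim S-1$.

Every subspace $U'$ close to $U$ comes from a pair: choose a probability
vector $q'\perp U'$ close to $q$ and put $L_0'=q'U'$. So we may compute
$S$ for a generic $U$ of dimension $s-1$. Put $I=\{1,\dots,s-1\}$ and
$J=\{s,\dots,n\}$. Take the basis $b_i$, $i\in I$, of $U$ whose
coordinates in $I$ form the identity matrix. Its other coordinates
$b_{ij}$, $j\in J$, are generic. The vector $w=\one-\sum b_i$ vanishes
on $I$, and $U+\RR\one=U+\RR w$. The vector $\beta b_i-\beta_ib_i$ also
vanishes on $I$, so it lies in $U+\RR w$ if and only if it is a multiple
of $w$. Thus $\beta\in S$ if and only if there are numbers $c_i$ with
\begin{equation}\label{system}
\beta_j-\beta_i=c_iG_{ij}\quad(i\in I,\ j\in J),\qquad
G_{ij}=w_j/b_{ij}.
\end{equation}
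The matrix $G$ is generic as well, since $b$ can be recovered from it by
$w_j=(1+\sum_iG_{ij}^{-1})^{-1}$ and $b_{ij}=w_j/G_{ij}$.

If $|I|=1$, then $\beta_1$ and $c_1$ are free and determine $\beta$. If
$|J|=2$, then the two $\beta_j$ with $j\in J$ are free and determine all
$c_i$ and $\beta_i$. In both cases $\dim S=2$ and the rank is $2n-4$.

If $|I|\geq2$ and $|J|\geq3$, any two rows $G_i$, $G_{i'}$ and the
vector $(1,\dots,1)$ are linearly independent. By (\ref{system}),
$c_iG_i-c_{i'}G_{i'}$ is a multiple of $(1,\dots,1)$. So all $c_i$
vanish, $S=\RR\one$, and the rank is $s(n-s+1)-1$.
\end{proof}

These lemmas give Theorem \ref{lower}.

\begin{proof}
Take a tower of $k$-steps whose last field contains one of the listed
functions, and replace each field by its compositum with $B$. The result
is a tower of $k$-steps starting at $B$, because $\XX_{KB}(u)$ is
spanned by $\XX_K(u)$.

Its first field satisfies case (i) of Lemma \ref{dichotomy}. Its last
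field does not. Indeed, if that field contains $C$, then (\ref{value})
is a linear equation for $\ell$ independent of those in (\ref{kkt}). If
it contains $p_x$ or $q_y$, then it contains the value at $q$ of a
nonconstant affine function on $W_1+L_0$. Hence the tower has a step
$K\subset K'$ in which $K$ satisfies (i) and $K'$ satisfies (ii). Let
$u\in K^k$ belong to this step and let $X\in\XX_K(u)$.

Apply Lemma \ref{descent} to $z_y$ and its logarithm $\ell_y-\ell_1$.
We obtain
$$
Xz_y/z_y=X(\ell_y-\ell_1)\in\bar K\quad\text{for all }y.
$$
Since $\td_K(z)=s-1$ and $z_1=1$, the space $L_1\subset L$ of Lemma
\ref{hull} has dimension $s$. So $q^{-1}L=z^{-1}L_1$ is stable under
$X$.

Next let $\lambda=W_x-W_1$ with $x\leq s$. Then $\lambda\cdot\ell\in K$
and $\lambda\cdot\one=0$, so
$$
(X\lambda)\cdot\ell=
X(\lambda\cdot\ell)-\lambda\cdot X(\ell-\ell_1\one)\in\bar K.
$$
If $X\lambda$ were outside $L_0$, we would have $\td_K(\ell)\leq n-s$,
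contrary to (i). So $L_0$ is stable under $X$ too.

Consequently the entries of the reduced echelon bases of $L_0$ and
$q^{-1}L$ are killed by all of $\XX_K(u)$, a space of dimension at least
$N-k$. Their Jacobian matrix therefore has rank at most $k$ over $\MM$.
These entries are coordinates of $\Theta$, so by Lemma \ref{rank} the
rank equals $\kappa(s,n)$.
\end{proof}

We turn to Theorem \ref{upper}.

\begin{proof}
It is enough to express $q$, since $p$ is then found by linear algebra
and $C$ by (\ref{value}).

Locally $L$ has $s(n-s)$ Grassmann coordinates, which are rational
functions of $W$. Choose a basis $\lambda_1,\dots,\lambda_{s-1}$ of
$L_0$ depending rationally on these coordinates. The system (\ref{kkt})
depends only on them and on the $s-1$ elementary functions
$h(\lambda_i)$, since $W_1+L_0=\{v\in L:\one\cdot v=1\}$. Its Jacobian
matrix $(\lambda_i\cdot(\lambda_j/q))$ is positive definite. So $q$ is
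an analytic function of $s(n-s+1)-1$ elementary arguments. It remains to
save one variable for $s=2$ and for $s=n-1$. We may assume that the
rational functions by which we divide below do not vanish.

Let $s=2$ and $\lambda=W_1-W_2$. For $y\geq3$ we have
$q_y=a_yq_1+b_yq_2$ with $a_y,b_y$ rational in $W$. Put
$\tau=b_3q_2/(a_3q_1)$ and $\rho_y=a_3b_y/(a_yb_3)$. Then $\rho_3=1$ and
$q_y/q_1=a_y(1+\rho_y\tau)$, so (\ref{kkt}) becomes
\begin{equation}\label{two-inputs}
\log|\tau|+\sum_{y=3}^n\frac{\lambda_y}{\lambda_2}\log|1+\rho_y\tau|
=\eta
\end{equation}
with $\eta$ elementary in $W$. This equation has $(n-2)+(n-3)+1=2n-4$
parameters. The root is simple, because $\tau$ is a local coordinate on
the line $W_1+L_0$. So $\tau$ is analytic in these parameters, and $q$
is rational in $\tau$ and $W$.

Let $s=n-1$ and let $a$ be a generator of $L^\perp$, rational in $W$.
Choose an elementary vector $g$ with $\lambda\cdot g=h(\lambda)$ for
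$\lambda\in L_0$. By (\ref{kkt}), $\log q-g$ is a linear combination of
$a$ and $\one$. Put $\tau=\log|a_2q_2/(a_1q_1)|$ and
$\mu_y=(a_y-a_1)/(a_2-a_1)$. Then $a_yq_y/(a_1q_1)=c_ye^{\mu_y\tau}$
with $c_y$ elementary in $W$, and $a\cdot q=0$ becomes
$$
1\pm e^\tau+\sum_{y=3}^nc_ye^{\mu_y\tau}=0.
$$
There are $2n-4$ parameters. At the root the derivative of the left side
is $\sum_ya_y^2q_y/((a_2-a_1)a_1q_1)\ne0$. So $\tau$ is analytic in
these parameters, and $q$ is elementary in $\tau$ and $W$.
\end{proof}

\section{Families of channels with two inputs}

In a special family the space $L_0$ need not be generic. With two inputs
there is only one unknown, and genericity can be dispensed with.

\begin{lemma}\label{one-unknown}
Let $B$ be generated over $F$ by finitely many logarithms of elements of
$F^*$. Let $p\in\MM$ and $q_y=a_y+b_yp\ne0$ for $1\leq y\leq\nu$, where
$a_y\in F$, $b_y\in F^*$ and the quotients $a_y/b_y$ are distinct. Let
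$\ell_y$ be a logarithm of $q_y$. Suppose that $\lambda,\mu\in F^\nu$
are linearly independent over $F$ and that $\lambda\cdot\ell\in B$. If
$p$ or $\mu\cdot\ell$ has a $0$-formula, then either $p\in F$, or
$\lambda$ is proportional to an integer vector.
\end{lemma}
\begin{proof}
For a nonzero $c\in\ZZ^\nu$ the product $\prod(a_y+b_yp)^{c_y}$ is a
nonconstant rational function of $p$ over $F$. So for any differential
field $K\supset F$,
\begin{equation}\label{monomial}
q^c\in\bar K\text{ for some }c\ne0\quad\Longrightarrow\quad p\in\bar K.
\end{equation}
Assume that $p\notin F$. The $\ell_y$ are algebraically dependent over
$B$, so Lemma \ref{logs}(b) and (\ref{monomial}) show that
$p\notin\bar B$.

If $K\supset B$ and $p\notin\bar K$, then Lemma \ref{ax} and
(\ref{monomial}) give $\td_K(p,\ell)\geq\nu$. Hence
$\td_K(\ell)\geq\nu-1$, and so $\mu\cdot\ell\notin K$. Adjoin $B$ to the
fields of the given tower. It follows that there is a $0$-step
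$K\subset K'$ with $B\subset K$, $p\notin\bar K$ and
$p\in\overline{K'}$.

Let $R$ be the space of Lemma \ref{ax} for $(q,\ell)$ over $K'$. Then
$$
\nu-\dim R\leq\td_{K'}(\ell)\leq\nu-\dim(\MM\lambda+\MM R),
$$
so $\lambda\in\MM R$. Put
$$
\Lambda=\{c\in\ZZ^\nu:\partial_j(q^c)/q^c\in\bar K\text{ for all }j\}.
$$
Write $a\in R$ as $\sum\gamma_ic_i$ with $c_i\in\ZZ^\nu$ and $\gamma_i$
linearly independent over $\QQ$. Lemma \ref{descent}, applied to the
elements $q^{c_i}$ and $v=a\cdot\ell$, shows that all $c_i$ lie in
$\Lambda$. Therefore $\lambda\in\MM\Lambda$.

Suppose that $\Lambda$ contains two independent vectors $c,c'$. Apply
Lemma \ref{ax} over $\bar K$, with $(q^c,q^{c'})$ in the role of $z$ and
$(0,0)$ in the role of $\ell$. The transcendence degree is at most one,
so a nontrivial power product of $q^c$ and $q^{c'}$ lies in $\bar K$. By
(\ref{monomial}) this contradicts $p\notin\bar K$. Thus $\Lambda$ has
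rank one.
\end{proof}

We deduce Theorem \ref{family}.

\begin{proof}
The maximized function is strictly concave in $p$ and vanishes at $p=0$
and $p=1$. So $0<p<1$, and $p$ is analytic as in Lemma \ref{regular}.
Put $\lambda=P-Q$, so that $q=Q+p\lambda$, and let $B$ be generated over
$F$ by the logarithms of the nonzero entries of $P$ and $Q$. With
$0\log0=0$, the conditions for optimality read
$$
\lambda\cdot\log q=P\cdot\log P-Q\cdot\log Q,\qquad
C=Q\cdot\log Q-Q\cdot\log q.
$$
The indices $y$ with $\lambda_y=0$ contribute nothing to either
equation, and we omit them. At least two indices remain. The quotients
$Q_y/\lambda_y$ are distinct because the family is reduced. In
particular $\lambda$ and $\mu=Q$ are linearly independent. So Lemma
\ref{one-unknown} shows that (a) implies (c).

Assume (c). If $\lambda=\varphi c$, then $q^c$ is an exponential of an
element of $B$, and $p$ is algebraic over $B(q^c)$. So in both cases of
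(c) the function $p$ is elementary, and hence so is $C$. This proves
(b), which trivially implies (a).
\end{proof}

Lemma \ref{logs}(a) gives a practical way to exclude $p\in F$. Consider
the erasure channel with erasure probabilities $\alpha$ and $\beta$,
$$
P=(1-\alpha,\ \alpha,\ 0),\qquad Q=(0,\ \beta,\ 1-\beta),
$$
where $\alpha,\beta\in F$ take values in $(0,1)$. Suppose that
$1,\alpha,\beta$ are linearly independent over $\QQ$ and that
$\alpha/\beta$ is not constant. This holds for two independent
parameters, and also on the curve $\beta=\alpha^2$. Then $P-Q$ is not
proportional to an integer vector. With $r=\alpha p+\beta(1-p)$ the
equation for $p$ is
$$
\log\frac{p}{1-p}+\alpha\log\frac{r}{\alpha p}
+\beta\log\frac{\beta(1-p)}{r}=0.
$$
If $p$ were in $F$, all three fractions would be constant by Lemma
\ref{logs}(a). But their product is $\beta/\alpha$. So the capacity of
this family has no $0$-formula.

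Lemma \ref{one-unknown} also applies to the quantum capacity of the
amplitude damping channel, for which infinite series were obtained in
\cite{Pir}. For damping probability $0<\gamma<1/2$ and $\eta=1-\gamma$
this capacity is the maximum of $H_2(\eta p)-H_2(\gamma p)$ over
$0\leq p\leq1$, where $H_2$ is the binary entropy \cite{GF}. The
function has negative second derivative and vanishes at both ends. Its
maximum is attained where
$$
\eta\log\frac{1-\eta p}{\eta p}=\gamma\log\frac{1-\gamma p}{\gamma p},
$$
and equals $\log(1-\gamma p)-\log(1-\eta p)$. Take
$q=(1-\eta p,1-\gamma p,p)$, $\lambda=(\eta,-\gamma,\gamma-\eta)$ and
$\mu=(-1,1,0)$. The vector $\lambda$ is not proportional to a constant
vector. If $p$ were algebraic in $\gamma$, Lemma \ref{logs}(a) would
make both $\eta p$ and $\gamma p$ constant, which is impossible. So this
capacity has no $0$-formula either.

\section{Further remarks}

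Solvability of transcendental equations in finite terms was studied by
Liouville and, with differential forms, by Rosenlicht \cite{Ros69}.
Formulas that combine algebraic functions with arbitrary analytic
functions of one variable were considered by Ostrowski \cite{Ost} in
connection with Hilbert's problems. His obstruction is the absence of an
algebraic differential equation. It is not available here, since by
(\ref{kkt}) and (\ref{value}) the capacity and all its derivatives lie
in the field $B(q,\ell)$ of finite transcendence degree.

The two cases at the end of the proof of Lemma \ref{constants} are the
special and the normal places of Bronstein \cite{Bro}. Hebisch
\cite{Heb}, Lemma 4.2, uses the same division to show that a combination
of logarithmic derivatives in an algebraic extension has no poles and
hence lies in the ground field. The generic fundamental matrix in Lemma
\ref{descent} is a usual device of Picard--Vessiot theory.

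Theorem \ref{lower} holds at every point of $\WW_s$, so it also excludes
formulas with cases. If countably many analytic formulas covered
$\WW_s$, one of them would be valid on a set of positive measure, and
hence on an open set. The theorem does not concern infinite series or
limits. For $2\times3$ channels, equation (\ref{two-inputs}) shows that
one new function is enough, namely the root of
$|\tau|\,|1+\tau|^\mu=e^\eta$ as a function of $(\mu,\eta)$.

Our results are about capacity as a function of the channel. They say
nothing about expressing its value at a single channel as a closed-form
number. We also leave open the analogue of Theorem \ref{family} for
special families with three or more inputs. There the unknowns can
become algebraic in several stages, and Lemma \ref{dichotomy} need not
hold.

\end{document}
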